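# The Exact Complexity of Approximately Optimal Signaling in Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time needed to compute an additively ε-optimal public signaling scheme in a Bayesian zero-sum game of size $n$ with payoffs in $[0,1]$. Under the randomized Exponential Time Hypothesis, for $1/\mathrm{polylog}\,n\le\varepsilon<1$, it is

$$n^{\Theta\left(1+\frac{(1-\varepsilon)\log n}{\log(1/(1-\varepsilon^2))}\right)}.$$

The lower bound is new throughout this range, and the algorithm is new for ε near 1. In particular, no nontrivial constant additive approximation is possible in polynomial time. The polynomial-time threshold lies at $1-\varepsilon=\Theta(\log\log n/\log n)$. We also prove a conjecture of Bhaskar, Cheng, Ko and Swamy, and answer a question of Rubinstein on multiplicative approximation.

## 1. Introduction

An *$n$-game* has at most $n$ states θ, at most $n$ rows $a$, at most $n$ columns $j$, a prior λ on states, and payoffs $A^\theta_{a,j}\in[0,1]$. For a distribution μ on states, let

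$$\mathrm{val}(\mu)=\max_x\min_j\ \mathbb E_{a\sim x,\ \theta\sim\mu}\,A^\theta_{a,j},$$

where $x$ ranges over distributions on rows. A *signaling scheme* is a finitely supported distribution over posteriors μ with mean λ. Its value is $\mathbb E\,\mathrm{val}(\mu)$. We write opt for the largest value, and call a scheme *ε-optimal* if its value is at least $\mathrm{opt}-\varepsilon$. Running times omit factors polynomial in the bit length of the input numbers.

Dughmi [Dug14] introduced this problem to study the complexity of information design in a setting where equilibria are easy to compute.

### Previous results

- Cheng, Cheung, Dughmi, Emamjomeh-Zadeh, Han and Teng [CCD+15] compute an ε-optimal scheme in time $n^{O(\log n/\varepsilon^2)}$.
- Bhaskar, Cheng, Ko and Swamy [BCKS16], strengthening [Dug14], show that an FPTAS is NP-hard and that a PTAS is planted-clique hard.
- Rubinstein [Rub17] proves an ETH lower bound of $n^{\tilde\Omega(\log n)}$ for some small constant ε. He also proves NP-hardness of some constant multiplicative factor, using payoffs of both signs, and asks for an extension to nonnegative payoffs.
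- For the related problems of free games and approximate Nash equilibrium, Golowich [Gol26] proves conditional lower bounds of $n^{(\log n/\varepsilon^2)^{1-o(1)}}$ as $\varepsilon\to0$.

To my knowledge these are the best known bounds. They leave open whether polynomial time suffices for a useful guarantee, such as error $0.1$ or even $0.99$. They also leave open the true running time at every fixed accuracy.

### New results

Define

$$\Phi(n,\varepsilon)=1+\frac{(1-\varepsilon)\ln n}{\ln\frac1{1-\varepsilon^2}}
=\begin{cases}\Theta(\ln n/\varepsilon^2)&\text{if }\varepsilon\le 1/2,\\[2pt] \Theta\big(1+\delta\ln n/\ln(1/\delta)\big)&\text{if }\varepsilon=1-\delta\ge1/2.\end{cases}$$

Call a rational-valued function $\varepsilon(n)\in(0,1)$ *admissible* if it is computable in time $\mathrm{poly}(n)$ and $\Phi(n+1,\varepsilon(n+1))\le2\Phi(n,\varepsilon(n))$ for large $n$. Rational constants are admissible.

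*Randomized ETH* says that, for some $c_0>0$, no bounded-error algorithm decides 3SAT with ν variables in time $O(2^{c_0\nu})$. By the sparsification lemma [IPZ01], one may equivalently let ν count clauses.

**Theorem 1.**

(a) For every $\varepsilon\in(0,1)$, an ε-optimal scheme can be computed deterministically in time $n^{O(\Phi(n,\varepsilon))}$.

(b) Assume randomized ETH. For every $\alpha>0$ there is $c>0$ with the following property. Let $\varepsilon(n)$ be admissible, with $\varepsilon(n)\ge(\ln n)^{-\alpha}$ for large $n$ and $\Phi(n,\varepsilon(n))\to\infty$. Then no bounded-error algorithm running in time $O(n^{c\,\Phi(n,\varepsilon(n))})$ distinguishes

$$\mathrm{opt}>\tfrac{1+\varepsilon}{2}\qquad\text{from}\qquad\mathrm{opt}<\tfrac{1-\varepsilon}{2}.$$

The same bound holds for computing an ε-optimal scheme.

The theorem has four consequences.

1. Distinguishing $\mathrm{opt}>0.99$ from $\mathrm{opt}<0.01$ takes time $n^{\Theta(\log n)}$, with no lower-order loss in the exponent.
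2. The exponent $\log n/\varepsilon^2$ of [CCD+15] is optimal up to a constant factor for $1/\mathrm{polylog}\,n\le\varepsilon\le1/2$. It is not optimal as $\varepsilon\to1$.
3. Suppose we are promised that $\mathrm{opt}>1-\delta$. A scheme of value at least δ can be found in polynomial time when $\delta=O(\log\log n/\log n)$ (Section 2). It cannot when $\omega(\log\log n/\log n)\le\delta\le1/3$ and $1-2\delta$ is admissible.
4. By the theorem of Aumann and Maschler [AM95], opt is also the value of the infinitely repeated game in which only the row player knows the state. The same bounds therefore apply to that value.

The next two results are unconditional.

**Theorem 2.** It is NP-hard to approximate opt within any constant multiplicative factor, even with payoffs in $\{0,1\}$ and a uniform prior.

*Threshold signaling* asks for a single posterior μ with $\mathrm{val}(\mu)\ge\tau$, with no constraint from a prior. Bhaskar et al. [BCKS16, §4.1] conjectured that an ε-approximation for signaling gives an $O(\varepsilon)$-approximation for threshold signaling. Their reduction lost a factor polynomial in the number of states. We prove the conjecture.

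**Theorem 3.** From an $n$-game and $\tau\in[0,1]$ one can build, in polynomial time, an $O(n^2)$-game with the following property. If $\max_\mu\mathrm{val}(\mu)\ge\tau$ in the original game, then any ε-optimal scheme for the new game, with $\varepsilon\le1/12$, efficiently yields a μ with $\mathrm{val}(\mu)\ge\tau-9\varepsilon$.

### Methods and credit

The algorithm enumerates only short pieces of a posterior. It uses a linear program to find a distribution on pieces that rarely fails against any one column, and then mixes independent pieces.

The lower bounds follow the birthday-repetition paradigm of [AIM14]. To avoid logarithmic losses, we first build a uniform, robust PCP of linear size with $N^\gamma$ queries. It uses grid routing and tensor algebraic-geometry codes, as does the nonuniform PCP of [BKK+16].

We then secret-share the proof, as in zero-knowledge PCPs [KPT97]. A state sees at most one share of each bit, so the prior does not depend on the unknown witness.

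For large gaps, the column player blocks small sets of questions, in the spirit of [Dug14], and the analysis is a subsampling argument. For small gaps, we use asymmetric blocks, a compressed encoding and a magnitude test, an approach due to Golowich [Gol26]. Theorem 3 adapts the masking gadget of [Rub17].

## 2. The algorithm: proof of Theorem 1(a)

Assume $n\ge2$, and let $\delta_0=2^{-16}$.

For $\varepsilon\le1-\delta_0$ we use the algorithm of [CCD+15]. Replacing a posterior by the empirical distribution of $k$ samples preserves its mean. By Hoeffding's lemma, this loses at most $\sqrt{\ln n/(2k)}$ in expected value. So it suffices to solve a linear program over the at most $n^k$ empirical distributions, with $k=\lceil\ln n/\varepsilon^2\rceil$.

Now let $\varepsilon=1-\delta$ with $\delta\le\delta_0$. We may assume $\delta\ge\delta_0/n$, since raising δ to this value strengthens the guarantee and keeps $\Phi=O(1)$. If $\mathrm{opt}\le1-\delta$, every scheme is ε-optimal. It therefore suffices to find a scheme of value at least δ when $\mathrm{opt}>1-\delta$. Set

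$$u=\lfloor\delta^{-1/4}\rfloor\ge16,\qquad r=\Big\lfloor\frac1{16\delta}\Big\rfloor,\qquad t=\Big\lceil\frac{4\ln(2n)}{r\ln u}\Big\rceil=O(\Phi),\qquad Z=u^t.$$

**Step 1: a linear program.** A *packet* is a list of $t$ rows and $t$ states. It is *bad for column $j$* if the average of its $t^2$ payoffs against $j$ is below $1/2$. We seek a distribution π on the at most $n^{2t}$ packets such that:

- the expected empirical distribution of the packet's states is at most $2\lambda$ in each coordinate;
- for every $j$, $\Pr_\pi[\text{bad for }j]\le1/Z$.

This linear program is feasible when $\mathrm{opt}>1-\delta$. In an optimal scheme, posteriors of value at least $1-2\delta$ have total probability at least $1/2$. Draw μ conditioned on this event. Then draw $t$ states from μ and $t$ rows from an optimal row strategy for μ, all independently. The first condition holds.

For the second condition, fix μ and $j$, and let $X$ be one minus the packet's average payoff. Split the $t\times t$ array into its $t$ cyclic diagonals. Then $tX$ is an average of $t$ sums. Each sum consists of $t$ independent $[0,1]$-valued variables of mean at most $2\delta$. By convexity, $\mathbb E\,\omega^{tX}\le(1+2\delta\omega)^t$ for all $\omega\ge1$. Taking $\omega=1/(2\delta)$ gives

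$$\Pr[X>1/2]\le(8\delta)^{t/2}\le\delta^{t/4}\le1/Z.$$

Compute a basic feasible solution π, which has support size at most $2n+1$. If none exists, output any scheme.

**Step 2: mixing.** Draw $r$ independent packets from π, and let $B_j$ count those that are bad for $j$. Then $\mathbb E\,Z^{B_j}\le2^r$, so

$$\Pr[\exists j:\ B_j\ge r/2]\le n\,2^rZ^{-r/2}\le nZ^{-r/4}\le1/2 .$$

Let $\hat\mu$ be the empirical distribution of all $rt$ states. Suppose every $B_j<r/2$. Playing uniformly on the $rt$ rows then earns at least $(r/2)\cdot\frac12\cdot r^{-2}=1/(4r)$ against every column.

With probability $1/2$, our scheme induces the random posterior $\hat\mu$. The remaining prior mass, $\lambda-\frac12\mathbb E\hat\mu\ge0$, forms one further signal. The value is at least $1/(16r)\ge\delta$.

**Step 3: keeping the support small.** Step 2 used only the expectations of the state counts and of the quantities $Z^{B_j}$. For $i=1,\dots,r$, maintain a distribution on sequences of $i$ packets that has support size at most $2n+1$ and matches $\pi^{\otimes i}$ on these at most $2n$ expectations.

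Appending an independent packet from π gives the correct expectations for $i+1$. Passing to a basic feasible solution restores the support bound. The right-hand sides are explicit multiples and powers of expectations under π, so bit lengths stay polynomial. The total time is $n^{O(t)}$. ∎

## 3. A robust PCP of linear size

A *$(D,w)$-system* on $N$ variables consists of $D$ partitions of $[N]$ into *blocks* of size $w$, together with a list of allowed assignments for each block. Let $S_i\subseteq\{\pm1\}^N$ be the set of assignments allowed on every block of partition $i$. The system is *satisfiable* if $\bigcap_iS_i\neq\emptyset$. It is *ρ-far* if every $z\in\{\pm1\}^N$ has Hamming distance at least $\rho N$ from some $S_i$.

**Lemma 4.** For every $\gamma>0$ there are constants $D$ and $\rho>0$ for which the following holds. A 3CNF with ν clauses, ν large, can be mapped in deterministic time $2^{o(\nu)}$ to a $(D,w)$-system with $N=\Theta(\nu)$ and $w\le N^\gamma$. Satisfiable formulas map to satisfiable systems, and unsatisfiable formulas map to ρ-far systems.

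We use three known facts.

- **Routing** [Ben65]. Every permutation of $[m]^d$ is a product of $2d-1$ permutations, each of which changes only one fixed coordinate.
- **Curves** [GS95]. Over $\mathbb F=\mathbb F_{1024}$ there is a sequence of curves with genera $g_k\to\infty$, with $g_{k+1}/g_k$ bounded, and with at least $20g_k$ rational points.
- **Tensor testing** [Vid15]. Let $\mathcal C$ be a linear code of relative distance at least $1/2$, and let $d\ge3$. The relative distance of a word from $\mathcal C^{\otimes d}$ is at most $O_d(1)$ times the average relative distance from $\mathcal C^{\otimes2}$ of its restrictions to axis-parallel planes. This is Viderman's hyperplane theorem, applied $d-2$ times.

*Proof.* Fix $d\ge3$ with $2/d<\gamma$, and put $m=\lceil(3\nu)^{1/d}\rceil$. Implicit constants may depend on $d$.

**Equations on a grid.** Identify the $3\nu$ literal occurrences with points of $[m]^d$. Let $\pi_1$ cycle through the occurrences of each variable, and let $\pi_2$ cycle through the three occurrences in each clause. Both fix the unused points. Let $s(x)\in\{0,1\}$ be the value that makes literal $x$ true, with $s=0$ at unused points.

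The formula is satisfiable exactly when some $f:[m]^d\to\mathbb F$ satisfies

$$f=f\circ\pi_1,\qquad\prod_{k=0}^2\big(f\circ\pi_2^k-s\circ\pi_2^k\big)=0.$$

(Variables that receive non-Boolean values can be set arbitrarily.) Apply the routing fact and introduce intermediate tables. This gives an equivalent system with $O(1)$ unknown tables and $O(1)$ equations, of two kinds:

- *Copy along axis $i$:* $f'-f\circ\pi=0$, where π changes only coordinate $i$.
- *Clause:* $\prod_{k=0}^2(f_k-s_k)=0$, where the $s_k$ are known. We assign this equation axis 1.

**Codes.** Take a curve of genus $g$ with $m\le g=O(m)$, a rational point $P$, and $M=18g$ other rational points. Evaluate the Riemann–Roch spaces of $(m+2g)P$ and $9gP$ at these points. This gives codes $\mathcal C\subseteq\mathcal C'\subseteq\mathbb F^M$ with four properties:

- $\mathcal C$ contains the all-ones word.
- $\mathcal C$ projects onto $\mathbb F^m$ in its first $m$ coordinates, by Riemann–Roch.
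- The coordinatewise product of any three words of $\mathcal C$ lies in $\mathcal C'$.
- $\mathcal C'$ has relative distance at least $1/2$.

Exhaustive search finds codes with these properties in time $2^{O(M^2)}=2^{o(\nu)}$. Fix a linear extension map $\mathbb F^m\to\mathcal C$. Its tensor power extends each table $h$ on $[m]^d$ to a word $\hat h\in\mathcal C^{\otimes d}$.

**Residuals.** Replace each unknown $f$ by a table $F$ on $[M]^d$. The *residuals* of the two kinds of equation are

$$F'(x)-\sum_{a\in[m]}\hat e_a(x)\,F(x|_{x_i\leftarrow a})\qquad\text{and}\qquad\prod_{k=0}^2\big(F_k(x)-\hat s_k(x)\big),$$

where $e_a(x)=\mathbf 1[\pi(x)_i=a]$. A residual at $x$ depends only on table entries on the line through $x$ along the equation's axis. On $[m]^d$ it equals the left side of the original equation. If all tables $F$ lie in $\mathcal C^{\otimes d}$, every residual lies in $\mathcal C'^{\otimes d}$.

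A word $R\in\mathcal C'^{\otimes d}$ vanishes on $[m]^d$ if and only if

$$R=G_1+\dots+G_d,\quad\text{where }G_j\in\mathcal C'^{\otimes d}\text{ vanishes whenever }x_j\in[m].\tag{1}$$

The "if" direction is clear. For the converse, let $\Pi_j$ restrict coordinate $j$ to $[m]$ and then re-extend. Take $G_j=\Pi_1\cdots\Pi_{j-1}(I-\Pi_j)R$. These sum to $R$ because $\Pi_1\cdots\Pi_dR=0$.

**The system.** An assignment consists of all tables $F$ and, for each equation, tables $G_1,\dots,G_d$. Each point of $[M]^d$ thus carries $O(1)$ bits. For each pair of axes, partition the bits according to the planes parallel to that pair. An assignment to a plane is allowed if, on that plane:

1. every $F$ lies in $\mathcal C^{\otimes2}$ and every $G_j$ lies in $\mathcal C'^{\otimes2}$;
2. every $G_j$ vanishes where $x_j\in[m]$;
3. for each equation whose axis belongs to the pair, the residual equals $\sum_jG_j$.

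We have $D=\binom d2$, $N=\Theta(M^d)=\Theta(\nu)$ and $w=O(M^2)\le N^\gamma$. Completeness follows from (1).

**Soundness.** Suppose $z$ is within distance $\rho N$ of every $S_i$. By tensor testing, each table is within relative distance $O(\rho)$ of its tensor code. Replace each table by a nearest codeword, obtaining $z^*$.

For each $i$, the assignment $z^*$ differs from some member of $S_i$ on an $O(\rho)$ fraction of points. On any plane of partition $i$, these two assignments either coincide or differ on at least a quarter of the points. Hence $z^*$ is allowed on a $1-O(\rho)$ fraction of the planes in each partition.

For each equation, the residual minus $\sum_jG_j$ is therefore a word of $\mathcal C'^{\otimes d}$ of relative weight $O(\rho)$. Next, use a partition whose pair contains axis $j$. For each $a\in[m]$, it shows that the restriction of $G_j$ to $x_j=a$ is a word of $\mathcal C'^{\otimes(d-1)}$ of relative weight $O(\rho)$.

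Both codes have relative distance at least $2^{-d}$. For small ρ, all these words are zero. By (1), the residuals vanish on $[m]^d$, so the formula is satisfiable. ∎

From now on, constants may depend on $D$ and ρ, and $N$ is large. We assume that every block has an allowed assignment, since otherwise we can reject at once.

**Shares.** Each variable $v$ has two *positions*, $(v,0)$ and $(v,1)$. A *sharing* of $z$ is an assignment $s$ of signs to positions with $s_{v,0}s_{v,1}=z_v$ for all $v$. We use the following property.

> (★) A uniformly random sharing of a fixed $z$ is uniformly distributed on any set that contains at most one position of each variable.

A *row question* $q$ specifies a collection of blocks. Let $P_q$ contain both positions of every variable in those blocks. An *answer* to $q$ is a vector $a\in\{\pm1\}^{P_q}$ whose products are allowed on every block of $q$. In both reductions below, the rows are the pairs $(q,a)$ in which $a$ is an answer to $q$.

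## 4. Large gaps

**Proposition 5.** There is a constant $C$ with the following property. Let $w\le N^{1/4}$ and $0<\delta\le1/3$, and let $b$ be an integer with

$$Cb\le N\le b^2\delta/\ln(1/\delta).$$

A randomized reduction running in time $2^{O(b)}$ maps a $(D,w)$-system to a $2^{O(b)}$-game with payoffs in $\{0,1\}$. With probability $1-o(1)$:

- if the system is satisfiable, then $\mathrm{opt}\ge1-2\delta$;
- if the system is ρ-far, then $\mathrm{val}(\mu)\le\delta$ for every μ.

*Proof.* Put

$$T=N/b,\qquad R=\lceil4D^2T/\rho\rceil,\qquad k=\lceil4R/\delta\rceil,\qquad K=\lceil2k/\delta\rceil.$$

The hypothesis gives $b\ge\sqrt N$, $R=O(\sqrt N)$, $k\le k\ln(1/\delta)=O(b)$ and $K=N^{O(1)}$.

**Rows.** For each $q\in[K]$, choose $\lceil b/w\rceil$ blocks independently and uniformly from all $DN/w$ blocks. There are at most $K2^{4b}\le e^{3b}$ rows.

**States.** Let $C'$ be a large constant, fixed below, and put $C=2C'$. For each $y\in[K]$, independently choose a set $W_y$ of positions. Each variable independently contributes its first position with probability $C'/T$, its second with probability $C'/T$, and neither otherwise. It never contributes both. By a Chernoff bound, with probability $1-o(1)$ every $|W_y|\le4C'b$. Otherwise we abort.

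The states are the pairs $(y,u)$ with $u\in\{\pm1\}^{W_y}$. The prior chooses $y$ uniformly and then $u$ uniformly. A row $(q,a)$ and a state $(y,u)$ *agree* if $a$ and $u$ coincide on $P_q\cap W_y$.

**Columns.** A column is a pair $(I,J)$ of subsets of $[K]$, each of size at most $2k$. There are at most $(eK/2k)^{4k}=2^{O(b)}$ columns. The payoff is 1 if $q\notin I$, $y\notin J$, and the row and state agree. Otherwise it is 0.

**Completeness.** Let the signal be a uniform sharing $s$ of a satisfying assignment. Its posterior is the law of $(y,s|_{W_y})$ for uniform $y$. By (★), these posteriors average to the prior. The row player plays $(q,s|_{P_q})$ for uniform $q$. This earns at least $(1-2k/K)^2\ge1-2\delta$ against every column.

**Soundness.** Suppose the system is ρ-far.

*Claim A. With probability $1-o(1)$, for any $R$ rows with distinct questions, at least $\rho N/2$ variables have a position on which two of the rows disagree.*

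First, the probability that some $R$ distinct questions together miss more than $\rho N/(2w)$ blocks is at most

$$K^R\,2^{DN/w}\Big(1-\frac\rho{2D}\Big)^{Rb/w}\le\exp\big(R\ln K-DN/w\big)=o(1).$$

Here we used $N/w\ge N^{3/4}$. Assume this event does not occur.

Given $R$ rows with distinct questions, let $X$ be the set of variables on which they have a disagreement. For each variable outside $X$ that appears in these rows, let $z_v$ be the common product of its shares. Set the rest of $z$ arbitrarily.

For each $i$, build a member of $S_i$ block by block. If the block belongs to one of the $R$ questions, use the corresponding row's products. Otherwise use any allowed assignment. The result differs from $z$ only on $X$ and on missed blocks. Hence $\rho N\le|X|+\rho N/2$, which proves the claim.

Fix row questions satisfying Claim A. For a sequence $U$ of $k$ rows, call $y$ *rich for $U$* if some state $(y,u)$ agrees with $R$ rows of $U$ that have distinct questions.

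*Claim B. With probability $1-o(1)$, every $U$ has fewer than $k$ rich indices.*

If a state $(y,u)$ agrees with $R$ rows, then $W_y$ contains no position on which two of those rows disagree. For fixed $U$ and $y$, Claim A therefore gives

$$\Pr[y\text{ is rich for }U]\le2^k(1-C'/T)^{\rho N/2}\le2^ke^{-C'\rho b/2}.$$

These events are independent across $y$. A union bound over $U$ and over sets of $k$ indices bounds the failure probability by

$$\big(e^{3b}\,K\,2^k\,e^{-C'\rho b/2}\big)^k.$$

Since $k=O(b)$ with a constant independent of $C'$, this is $o(1)$ for large $C'$. The claim follows.

Now let $x$ be any mixed row strategy. Let $I$ be the set of questions with probability greater than $1/k$ under $x$, so $|I|<k$. Let $J$ be the set of $y$ for which some state $(y,u)$ satisfies

$$\Pr_{(q,a)\sim x}\big[q\notin I\text{ and }(q,a)\text{ agrees with }(y,u)\big]>\delta .$$

We show that $|J|<2k$. Fix $y\in J$ and such a state. Draw rows independently from $x$, and collect the distinct questions outside $I$ of the rows that agree with this state. Until $R$ questions have been collected, each draw adds a new one with probability at least $\delta-R/k\ge3\delta/4$. The expected number of draws needed is at most $4R/(3\delta)\le k/3$.

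By Markov's inequality, $y$ is rich for $U\sim x^{\otimes k}$ with probability at least $1/2$. Taking expectations in Claim B gives $|J|/2<k$.

Thus $(I,J)$ is a column. Against it, $x$ earns at most δ in every state, and hence under every posterior. ∎

## 5. Small gaps

**Proposition 6.** There is a constant $c_1\in(0,1/2]$ with the following property. Let $b$ be an integer with $\max(2w,\log_2N)\le b\le\sqrt N$. A randomized reduction running in time $2^{O(b)}$ maps a $(D,w)$-system to a $2^{O(b)}$-game. With probability at least $0.99$:

- if the system is satisfiable, then $\mathrm{opt}\ge\frac12+c_1b/\sqrt N$;
- if the system is ρ-far, then $\mathrm{val}(\mu)\le\frac12-c_1b/\sqrt N$ for every μ.

*Proof.* Let $\eta=\rho/(100D)$. Let $L$ be the least odd integer with $L\ge N/b^2$, so $L\le3N/b^2$.

**Majority encoding.** Let $s\in\{\pm1\}^L$, and let $h\in\{\pm1\}^L$ be uniform. By symmetry, $\mathbb E[h_\ell\,\mathrm{sgn}\langle h,s\rangle]=\beta s_\ell$, where $\beta=\mathbb E|\sum_\ell h_\ell|/L$. Khintchine's inequality gives $1/\sqrt{2L}\le\beta\le1$.

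Choose a multiset $H$ of $O(L^2/\eta^2)$ independent uniform sign vectors. By Hoeffding's inequality and a union bound, with probability at least $0.99$,

$$\big|\mathbb E_{h\in H}[h_\ell\,\mathrm{sgn}\langle h,s\rangle]-\beta s_\ell\big|\le\eta\beta\qquad\text{for all }s\text{ and }\ell.\tag{2}$$

Assume (2). Applying it with $s$ equal to the sign pattern of $f$ gives

$$\mathbb E_{h\in H}|\langle h,f\rangle|\ge(1-\eta)\beta\|f\|_1\qquad\text{for all }f\in\mathbb R^L.\tag{3}$$

**Rows.** Divide the blocks of each partition into groups of $\lfloor b/(2w)\rfloor$ blocks, with the last group possibly smaller. Each group is a row question, and $|P_q|\le b$. Each partition gives at most $4N/b+1\le5Lb$ questions. Add empty questions until there are exactly $5DLb$, and index the questions by pairs $(i,\ell)\in[5Db]\times[L]$.

**States.** Each position lies in $D$ of the sets $P_q$. We can therefore greedily color the positions with $Db$ colors so that no $P_q$ repeats a color. Split the color classes into *pages* of size at most $Lb$. There are at most $Db+2N/(Lb)\le Y:=(D+2)b$ pages.

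Add dummy positions to obtain exactly $Y$ pages, each a $b\times L$ array. Write positions as $p=(y,t,\ell)\in[Y]\times[b]\times[L]$. Each page meets each $P_q$ at most once. In particular, a page contains at most one position of each variable.

The states are the triples $(y,h,u)\in[Y]\times H\times\{\pm1\}^b$, with the uniform prior. For $p=(y,t,\ell)$, define a function on states by

$$\varphi_p(y',h,u)=\mathbf 1[y'=y]\,h_\ell u_t.$$

For every $q$, we have $\sum_{p\in P_q}|\varphi_p|\le1$ pointwise. Put $\kappa=\beta/Y$, so that $\kappa b\le\beta/3$. A posterior μ defines real numbers $v_p=\mathbb E_\mu\varphi_p/\kappa$.

**Columns.** Each column is given by a function $g\in[-2,2]$ of the row $(q,a)$ and the state. Its payoff is $\frac12+(g+2\eta\kappa b)/8$. There are three types.

1. *Agreement.* There is one column with $g=\sum_{p\in P_q}(a_p\varphi_p-\kappa)$.
2. *Magnitude.* For each question $q'$ and each $\sigma\in\{0,\pm1\}^{P_{q'}}$, there is a column with $g=\sum_{p\in P_{q'}}(\kappa|\sigma_p|-\sigma_p\varphi_p)$.
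3. *Uniformity.* For each $h'\in H$ and $\sigma\in\{\pm1\}^{5Db}$, let $\psi(i,\ell)=\sigma_ih'_\ell$, and let $\bar\psi$ be its average over all questions. There is a column with $g=\psi(q)-\bar\psi$.

Since $N\le2^b$, the game has size $2^{O(b)}$.

**Completeness.** Let the signal $s$ be a uniform sharing of a satisfying assignment, with independent uniform signs on the dummy positions. Its posterior chooses $y$ and $h$ uniformly and sets $u_t=\mathrm{sgn}\langle h,s_{y,t,\cdot}\rangle$ for each $t$. By (★) and because $L$ is odd, these posteriors average to the uniform prior.

By (2), $|v_p-s_p|\le\eta$ for all $p$. If the row player plays $(q,s|_{P_q})$ for uniform $q$, every column has $\mathbb Eg\ge-\eta\kappa b$. So $\mathrm{opt}\ge\frac12+\eta\kappa b/8$.

**Soundness.** Suppose that some $x$ and μ give $\mathbb Eg\ge-3\eta\kappa b$ in every column. We show that the system is not ρ-far.

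Let $f$ be the question marginal of $x$ minus the uniform distribution. Optimize σ in the uniformity columns, average over $h'$, and apply (3) to each $f_{i,\cdot}$. This gives $(1-\eta)\beta\|f\|_1\le3\eta\kappa b$, so $\|f\|_1\le3\eta$.

Let $\bar v_p$ be $v_p$ clipped to $[-1,1]$. The magnitude and agreement columns give, respectively,

$$\sum_{p\in P_q}|v_p-\bar v_p|\le3\eta b\quad\text{for every }q,\qquad\qquad\mathbb E_x\sum_{p\in P_q}(1-a_pv_p)\le3\eta b.$$

Hence $\mathbb E_x\sum_{p\in P_q}(1-a_p\bar v_p)\le6\eta b$. The left side is affine in $\bar v$, so the same inequality holds with $\bar v$ replaced by some sign vector $s$.

Let $e(q)\in[0,b]$ be the Hamming distance from $s|_{P_q}$ to the nearest answer to $q$. Then $\mathbb E_x\,e(q)\le3\eta b$. Since $\|f\|_1\le3\eta$, the uniform average of $e(q)$ is at most $6\eta b$. Therefore

$$\sum_qe(q)\le30\eta DLb^2\le90\eta DN<\rho N.$$

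The assignment $z_v=s_{v,0}s_{v,1}$ is thus at distance less than $\rho N$ from every $S_i$.

It follows that, for a ρ-far system, every posterior has value at most $\frac12-\eta\kappa b/8$. Finally, $\kappa b=\beta/(D+2)=\Omega(b/\sqrt N)$. ∎

## 6. Proof of Theorem 1(b)

Apply Lemma 4 with $\gamma=1/(4+4\alpha)$ to a formula with ν clauses. Write $\Phi(n)=\Phi(n,\varepsilon(n))$. Let $\zeta>0$ be a small constant depending only on α, and let $n$ be the least integer with $\zeta\Phi(n)\ln n\ge N$. By admissibility, for large $N$,

$$N\le\zeta\,\Phi(n)\ln n\le3N.\tag{4}$$

Since $\Phi\to\infty$, we have $\ln n=o(N)$. Put $b=\lfloor c_2\ln n\rfloor$. Here $c_2>0$ is independent of ζ and is small enough that both propositions produce $n$-games. Let $\varepsilon=\varepsilon(n)$.

*Case $\varepsilon\ge c_1$.* Put $\delta=(1-\varepsilon)/5$. Since $\Phi\to\infty$, we have $\Phi(n)=O(\delta\ln n/\ln(1/\delta))$. For small ζ, (4) gives $N\le b^2\delta/\ln(1/\delta)$. Also $N/b\to\infty$. So Proposition 5 applies. It gives the required gap because $1-2\delta>(1+\varepsilon)/2$ and $\delta<(1-\varepsilon)/2$.

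*Case $\varepsilon<c_1$.* Now (4) gives $N=O(\zeta b^2/\varepsilon^2)=O(b^{2+2\alpha})$. Thus $w=O(\sqrt b)$ and $\log N=O(\log b)$. So Proposition 6 applies with $b'=\min(b,\lfloor\sqrt N\rfloor)$. For small ζ,

$$c_1b'/\sqrt N\ge\min\big(c_1b/\sqrt N,\ c_1/2\big)>\varepsilon/2,$$

which is again the required gap.

Finding $n$ and building the game take time $2^{o(N)}$. By (4), a distinguisher running in time $O(n^{c\Phi(n)})$ would decide the formula with bounded error in time $\exp(3cN/\zeta+o(N))$. Since $N=\Theta(\nu)$, this contradicts randomized ETH for a small enough $c$ depending only on α.

An ε-optimal scheme has value above $(1-\varepsilon)/2$ when $\mathrm{opt}>(1+\varepsilon)/2$, and below it when $\mathrm{opt}<(1-\varepsilon)/2$. Its value can be computed by linear programming in time polynomial in its description and $n$. After decreasing $c$, the lower bound therefore also holds for computing schemes. ∎

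## 7. Multiplicative hardness: proof of Theorem 2

Consider 3CNF formulas in which each clause has three distinct variables and each variable occurs in five clauses. For some constant $\eta>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates an η fraction of the clauses [Fei98].

Define a two-prover game. The verifier picks a uniform clause and a uniform one of its six positions. The first prover receives the clause and returns six signs whose products satisfy it. The second prover receives the position and returns one sign. They win if they agree on that position.

In the unsatisfiable case the value is at most $1-\eta/6$. By the parallel repetition theorem [Raz98], the ℓ-fold repetition then has value $\omega\le2^{-\Omega(\ell)}$. In the repeated game, the two questions $q$ and $y$ each have a uniform marginal, on sets of sizes $K_1$ and $K_2$ respectively.

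Build a signaling game whose rows are the first prover's question–answer pairs. Its states are the second prover's question–answer pairs, with the uniform prior. There is one column for each question pair $(q,y)$ that the verifier can ask. That column pays 1 if the row has question $q$, the state has question $y$, and the answers win. Otherwise it pays 0.

Suppose the formula is satisfiable. Let the signal consist of ℓ independent uniform sharings of a satisfying assignment, one for each coordinate. The posterior and the row strategy choose their questions uniformly and answer according to these sharings. By (★) this is a valid scheme, and its value is at least $1/(K_1K_2)$.

In the unsatisfiable case, fix any $x$ and μ. Column $(q,y)$ pays $x(q)\,\mu(y)\,p(q,y)$. Here $x(q)$ and $\mu(y)$ are the question marginals, and $p(q,y)$ is the winning probability of the conditional answer distributions, chosen arbitrarily at questions of probability zero. These distributions are prover strategies, so $\mathbb E\,p\le\omega$.

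The minimum payoff over columns is at most the geometric mean of the payoffs under the verifier's distribution. Applying the AM–GM inequality to each of the three factors bounds that mean by $\omega/(K_1K_2)$. Taking ℓ to be a large constant proves the theorem. ∎

## 8. Threshold signaling: proof of Theorem 3

By duplicating states, assume that the state set is $\mathbb F_2^m$ with $2^m\le2n$. The new game has states $(t,h,e)\in\mathbb F_2^m\times\mathbb F_2^m\times\mathbb F_2$, with the uniform prior. A new row consists of an old row $a$ and a *key* $k=(r,s)\in\mathbb F_2^m\times\mathbb F_2$. Put $\chi_k=(-1)^{\langle h,r\rangle+s+e}$.

Each column pays $(g+2)/3$, where $g\in[-2,1]$ is one of the following:

1. $g=A^{t+r}_{a,j}-\tau$, for an old column $j$;
2. $g=\chi_k-1$;
3. $g=\pm(-1)^{\langle h,r'\rangle}$, for a choice of sign and a nonzero $r'\in\mathbb F_2^m$.

Suppose $\mathrm{val}(\mu^*)\ge\tau$. Let the signal be a uniform key $(r,s)$. Its posterior is the law of $(\theta+r,\ h,\ \langle h,r\rangle+s)$, where $\theta\sim\mu^*$ and $h$ is independent and uniform. These posteriors average to the uniform prior. By playing that key together with an optimal strategy for $\mu^*$, the row player gets $\mathbb Eg\ge0$ in every column.

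From an ε-optimal scheme we can therefore find, by linear programming, a posterior μ and a strategy $x$ with $\mathbb Eg\ge-\xi$ in every column, where $\xi=3\varepsilon\le1/4$.

Put $c_k=\mathbb E_\mu\chi_k$. For distinct keys $k$ and $k'$, we have $\chi_k+\chi_{k'}\le1+\chi_k\chi_{k'}$ pointwise. The product $\chi_k\chi_{k'}$ is either the constant $-1$ or a function of the third type, so $c_k+c_{k'}\le1+\xi$.

The second column gives $\mathbb E_x\,c_k\ge1-\xi$. So some key $k^*=(r^*,s^*)$ has $c_{k^*}\ge1-\xi$, and every other key has $c_k\le2\xi$. It follows that $x$ puts mass at most $\xi/(1-2\xi)\le2\xi$ on the other keys.

Replacing every key by $k^*$ thus changes $\mathbb Eg$ by at most $2\xi$ in each column of the first type. Hence the law of $t+r^*$ under μ has value at least $\tau-3\xi=\tau-9\varepsilon$ in the original game. ∎
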